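\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\def\k{\Bbbk}
\def\fa{\mathfrak{a}}
\def\m{\mathfrak{m}}
\def\Z{\mathbb{Z}}
\def\0{{\bar 0}}
\def\1{{\bar 1}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\de{\delta}
\def\De{\Delta}
\def\Om{\Omega}
\def\op{{\mathrm{op}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\spa}{span}
\newcommand{\Mod}[1]{#1\text{\rm -mod}}

\begin{document}

\title[Heredity data over local rings]{{\bf Heredity data over local rings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleshchev and Muth have shown that a based quasi-hereditary superalgebra with conforming heredity data over a local ring can be truncated to a Morita equivalent one, again conforming, whose distinguished even subalgebra is basic. We give a short elementary proof, valid over every local ring. The new heredity data comes from expanding one determinant, and basicness comes from splitting off one idempotent. The same determinant expansion yields their result that split quasi-hereditary algebras are based quasi-hereditary, without the Noetherian and semiperfect hypotheses.
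\end{abstract}

\maketitle

\section{Introduction}

Quasi-hereditary algebras were introduced by Cline, Parshall and Scott, first over fields \cite{CPS1} and then over Noetherian rings \cite{CPS2}, see also \cite{Ro}. Du and Rui \cite{DR} described the split ones in terms of bases. Kleshchev and Muth \cite{KM} refined this description to the notion of a {\em heredity data}, in which each basis element factors through a distinguished idempotent. Their main theorem \cite[Theorem 4.13]{KM} concerns a superalgebra $A$ over a local ring $\k$ whose heredity data {\em conforms} to an even subalgebra $\fa$. It provides an idempotent truncation which is a Morita equivalence for both algebras, preserves conformity, and makes $\fa$ basic. This result is used in the theory of generalized Schur algebras \cite{KM2}.

The purpose of this note is to give a simpler proof, see Theorem~\ref{TMain}. We keep the general plan of \cite{KM}, which is to shrink the distinguished idempotents $e_i$ to idempotents $e_i'\in\fa$, adjust the basis, and truncate. There are two things to prove.

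The first is that the basis can be adjusted. In \cite{KM} one passes to an auxiliary truncation of $A$, rebuilds the even and odd parts of the data from bases of Peirce components, invokes the multiplication isomorphism of Dlab and Ringel \cite{DlRi}, and extends the result back to $A$. We instead keep each old element $x$ and cut it down to $e_j'xe_i'$, where a suitable $j$ exists by multilinearity of the determinant. Degrees, parities and membership in $\fa$ are then preserved automatically, see Lemma~\ref{LChange}.

The second is that the truncation is basic, a verification left to the reader in \cite{KM}. It requires the primitive idempotents $e_i'$ to be {\em local}, which is not a formality unless $\k$ is, say, complete. For Noetherian $\k$ one can appeal to the theorem of Cruz \cite[Theorem 3.4.1]{Cr} that split quasi-hereditary algebras are semiperfect, which builds on the theory of integral highest weight categories. The one-paragraph Lemma~\ref{LRad} replaces that theory and works over any local ring.

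The proof of the main theorem is complete at the end of \S\ref{SSMain}. It uses only the definitions and the three textbook facts listed in \S\ref{SSAlg}. In Section~\ref{SSplit} we apply the same determinant expansion to the other principal result of \cite{KM}, namely \cite[Proposition 3.5]{KM}: a split quasi-hereditary algebra is based quasi-hereditary. There $\k$ is Noetherian local and the algebra is semiperfect, while we only need $\k$ to be local. Over an algebraically closed field, Brundan and Stroppel \cite[\S5]{BS} have a different approach to this statement, through tilting modules and Ringel duality.

The devices we use are classical. Expanding a determinant is a familiar way to prove basis exchange statements. The idempotent in Lemma~\ref{LRad} is the one from the usual proof of the Krull--Schmidt theorem. The matrix step of Lemma~\ref{LLift} is an explicit case of Nicholson's theorem \cite{Ni} that idempotents of an exchange ring lift modulo left ideals.

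\section{Heredity data}\label{SData}

In all that follows, $\k$ is a commutative local ring with maximal ideal $\m$ and residue field $F$.

\subsection{Algebras and modules}\label{SSAlg}
Algebras are unital graded $\k$-superalgebras, free of finite rank over $\k$. The words {\em graded}, {\em homogeneous} and {\em degree} refer to the grading by $\Z\times\Z/2$, so homogeneous idempotents have degree zero. The subscripts $\0$ and $\1$ select even and odd elements. The category $\Mod{A}$ consists of the finitely generated graded $A$-supermodules with degree-preserving homomorphisms, and $J(A)$ is the common annihilator of its simple objects. The ordinary Jacobson radical is denoted $\rad A$, and a {\em simple module} is one which is simple as an ungraded module.

We use the following standard facts, see \cite{La1,La2}.
\begin{enumerate}
\item[(F1)] Finitely generated projective $\k$-modules are free.
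\item[(F2)] We have $\m A\subseteq\rad A$ (Nakayama's Lemma), and $e(\rad A)e=\rad(eAe)$ for every idempotent $e$.
\item[(F3)] If $f$ is a homogeneous idempotent with $AfA=A$, then $V\mapsto fV$ is an equivalence $\Mod{A}\to\Mod{fAf}$, with quasi-inverse $Af\otimes_{fAf}-$.
\end{enumerate}

\begin{Lemma}\label{LDet}
Let $v_1,\dots,v_n$ be a basis of a $\k$-module $V$, and let $(p_j)_{j\in T}$ be a finite family in $\End_\k(V)$ with sum $1$. Then $p_{\la(1)}v_1,\dots,p_{\la(n)}v_n$ is a basis of $V$ for some function $\la:\{1,\dots,n\}\to T$.
\end{Lemma}
\begin{proof}
We have $1=\det(v_1,\dots,v_n)=\sum_\la\det(p_{\la(1)}v_1,\dots,p_{\la(n)}v_n)$. As $\k$ is local, one of the summands is a unit.
\end{proof}

\subsection{Definitions and first properties}
The notions in this subsection are those of \cite{KM}. Let $I$ be a finite poset. We call $\Om\subseteq I$ an {\em upper set} if $j\geq i\in\Om$ implies $j\in\Om$.

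\begin{Definition}\label{DHD}
For each $i\in I$, let $X(i)$ and $Y(i)$ be finite sets of non-zero homogeneous elements of $A$, with a common {\em initial element} $e_i$. Put $X=\bigsqcup_iX(i)$, $Y=\bigsqcup_iY(i)$ and
$$
A(\Om):=\spa\{xy\mid i\in\Om,\ x\in X(i),\ y\in Y(i)\}\qquad(\Om\subseteq I).
$$
Write $A^{>i}:=A(\{j\mid j>i\})$ and $A^{\geq i}:=A(\{j\mid j\geq i\})$. Then $(I,X,Y)$ is a {\em heredity data}, and $A$ is {\em based quasi-hereditary}, if:
\begin{enumerate}
\item[(a)] the products $xy$, indexed by $(x,y)\in\bigsqcup_iX(i)\times Y(i)$, form a basis of $A$;
\item[(b)] $AX(i)\subseteq\spa X(i)+A^{>i}$ and $Y(i)A\subseteq\spa Y(i)+A^{>i}$ for all $i$;
\item[(c)] $xe_i=x$, $e_ix=\de_{x,e_i}x$, $e_iy=y$ and $ye_i=\de_{y,e_i}y$ for all $i$ and all $x\in X(i)$, $y\in Y(i)$;
\item[(d)] $e_jx\in\{x,0\}$ and $ye_j\in\{y,0\}$ for all $j\in I$, $x\in X$, $y\in Y$.
\end{enumerate}
If only (a)--(c) are required, we speak of a {\em weak heredity data}.
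\end{Definition}

Fix a weak heredity data. By (b) and downward induction on $i$, each $A^{\geq i}$ is an ideal, and hence so is $A(\Om)$ for every upper set $\Om$. By (c), $e_i$ is an idempotent in $A^{\geq i}$. If (d) holds, then $e_ie_j\in\{e_i,0\}\cap\{e_j,0\}=\{0\}$ for $i\neq j$.

For $x\in X(i)$ and $y\in Y(i)$, let $v_x$ and $w_y$ be their images in $A/A^{>i}$, and put $v_i:=v_{e_i}$. By (a)--(c), the $v_x$ form a basis of the {\em standard module} $\De_A(i):=Av_i$, the $w_y$ form a basis of $\De_A^\op(i):=v_iA$, and the products $v_xw_y$ form a basis of $A^{\geq i}/A^{>i}$. Moreover,
\begin{equation}\label{EWt}
e_j\De_A(j)=\k v_j,\qquad\text{and}\qquad e_i\De_A(j)=0\quad\text{if}\quad i\not\leq j.
\end{equation}
The first equality comes from (c). For the second, $e_iAe_j\subseteq A^{\geq i}\cap A^{\geq j}\subseteq A^{>j}$ by (a).

The set $\{v\in\De_A(i)\mid e_iAv\subseteq\m v_i\}$ is a proper graded submodule containing $\m\De_A(i)$. By (\ref{EWt}), any vector outside it generates $\De_A(i)$. So it is the unique maximal submodule, and the quotient is a graded simple module $L_A(i)$. The algebra $A$ is {\em basic} if $\dim_FL_A(i)=1$ for all $i\in I$.

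\begin{Definition}
Let $(I,X,Y)$ be a heredity data for $A$, and $\fa\subseteq A_\0$ a graded subalgebra containing $1_A$. The data is {\em $\fa$-conforming} if $(I,X_\0,Y_\0)$ is a heredity data for $\fa$.
\end{Definition}

In this case the basis of $\fa$ is part of the basis of $A$. So $\fa^{>i}=\fa\cap A^{>i}$, and we may identify $\De_\fa(i)=\De_A(i)_\0$ and $\De^\op_\fa(i)=\De^\op_A(i)_\0$.

Finally, given a heredity data and a homogeneous idempotent $f$, put
$$
\bar X(i):=\{x\in X(i)\mid fx=x\},\qquad \bar Y(i):=\{y\in Y(i)\mid yf=y\}.
$$
One calls $f$ {\em strongly adapted} if $fx=0$ and $yf=0$ for all the remaining $x\in X$ and $y\in Y$, and $fe_i=e_if=e_i$ whenever $\bar X(i)$ and $\bar Y(i)$ are both non-empty.

\subsection{Changing the initial elements}

\begin{Lemma}\label{LChange}
Let $(I,X,Y)$ be a weak heredity data for $A$. Let $e_i'\in e_iAe_i$, for $i\in I$, be orthogonal homogeneous idempotents with $e_i'\equiv e_i\pmod{A^{>i}}$. Then $A$ has a heredity data $(I,X',Y')$ with initial elements $e_i'$ and the same ideals $A(\Om)$.

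If $(I,X,Y)$ is an $\fa$-conforming heredity data and all $e_i'$ lie in $\fa$, then $(I,X',Y')$ is $\fa$-conforming, with the same ideals $\fa(\Om)$.
\end{Lemma}
\begin{proof}
Put $e_*':=1-\sum_ie_i'$. Apply Lemma~\ref{LDet} to the operators $e_j'$, $j\in I\sqcup\{*\}$, on $\De_A(i)$ and on $\De_A^\op(i)$. This gives bases $(e'_{\la(x)}v_x)_{x\in X(i)}$ and $(w_ye'_{\mu(y)})_{y\in Y(i)}$. They are the images in $A/A^{>i}$ of the elements
$$
x':=e'_{\la(x)}\,x\,e_i'\quad(x\in X(i)),\qquad y':=e_i'\,y\,e'_{\mu(y)}\quad(y\in Y(i)),
$$
which we take as $X'(i)$ and $Y'(i)$. Note that $x'$ and $y'$ have the same degrees as $x$ and $y$.

The products $x'y'$ lie in $A^{\geq i}$ and give a basis of $A^{\geq i}/A^{>i}$, since we have only changed the bases in the two factors of $v_xw_y$. Thus the matrix expressing all $x'y'$ in terms of all $xy$ is block triangular with respect to $I$, with invertible diagonal blocks. This proves (a) and shows that $A(\Om)$ is unchanged for every upper set $\Om$. Axiom (b) now says that $\De_A(i)$ is a left ideal and $\De_A^\op(i)$ is a right ideal of $A/A^{>i}$, which is true.

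We have $e_i'v_x=e_iv_x=\de_{x,e_i}v_x$ and $e'_{\la(x)}v_x\neq0$. So $\la(x)=i$ exactly when $x=e_i$, and in that case $x'=e_i'$. The same holds for $\mu$. Axioms (c) and (d) follow by orthogonality.

In the conforming case, the even $x'$ and $y'$ are products of elements of $\fa$, and they give bases of $\De_A(i)_\0=\De_\fa(i)$ and $\De_A^\op(i)_\0=\De_\fa^\op(i)$. Hence the previous two paragraphs apply to $\fa$ as well.
\end{proof}

\section{Morita equivalence}

In this section $(I,X,Y)$ is an $\fa$-conforming heredity data for $A$.

\subsection{Minimal initial elements}\label{SSMin}
For each $i\in I$, consider the homogeneous idempotents $e\in e_i\fa e_i$ with $e\equiv e_i\pmod{\fa^{>i}}$, for example $e=e_i$. Let $e_i'$ be one for which the free $\k$-module $\fa e$ has the least rank. The $e_i'$ are orthogonal because the $e_i$ are. So Lemma~\ref{LChange} gives an $\fa$-conforming heredity data $(I,X',Y')$ with initial elements $e_i'$. The ideals and the vectors $v_i$ are unchanged, and therefore so are the modules $\De(i)$ and $L(i)$ of both algebras.

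\begin{Lemma}\label{LRad}
For all $i\in I$, we have $e_i'\fa^{>i}\subseteq\rad\fa$.
\end{Lemma}
\begin{proof}
Let $i$ be a maximal counterexample, and $S$ a simple $\fa$-module with $e_i'\fa^{>i}S\neq0$. Then $e_i'S\neq0$. Also $e_j'S\neq0$ for some $j>i$, since $\fa^{>i}$ is spanned by products $x'e_j'y'$ with $j>i$. By simplicity, $e_j'\fa e_i'\fa e_j'S=e_j'S\neq0$, so there are homogeneous $s\in e_i'\fa e_j'$ and $t\in e_j'\fa e_i'$ with $ts\notin\rad\fa$. By (\ref{EWt}),
$$
ts=ce_j'+n\qquad\text{with}\quad c\in\k,\quad n\in e_j'\fa^{>j}e_j'.
$$
The maximality of $i$ gives $n\in\rad\fa$. By (F2), it follows that $c\notin\m$ and that $ts$ has an inverse $z$ in $e_j'\fa e_j'$, necessarily homogeneous. Then $p:=szt$ is a homogeneous idempotent in $e_i'\fa^{>i}e_i'$, and $p\neq0$ since $tps=ts$. As $\fa e_i'=\fa(e_i'-p)\oplus\fa p$, the idempotent $e_i'-p$ contradicts the choice of $e_i'$.
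\end{proof}

\subsection{Truncation}\label{SSMain}
We can now prove \cite[Theorem 4.13]{KM}.

\begin{Theorem}\label{TMain}
Let $\k$ be local, and let $A$ be a unital graded $\k$-superalgebra with an $\fa$-conforming heredity data $(I,X,Y)$, where $\fa$ is a unital subalgebra. Then $A$ has an $\fa$-conforming heredity data $(I,X',Y')$ which defines the same ideals $A(\Om)$ and $\fa(\Om)$, and whose initial elements $e_i'$ are primitive idempotents of $\fa$ with
$$
e_ie_i'=e_i'=e_i'e_i\qquad\text{and}\qquad e_i'\equiv e_i\pmod{\fa^{>i}}.
$$
For $f:=\sum_{i\in I}e_i'$, $\bar A:=fAf$ and $\bar\fa:=f\fa f$, the following hold.
\begin{enumerate}
\item[{\rm (i)}] The idempotent $f$ is strongly adapted to $(I,X',Y')$, and $(I,\bar X',\bar Y')$ is a heredity data for $\bar A$.
\item[{\rm (ii)}] This heredity data is $\bar\fa$-conforming.
\item[{\rm (iii)}] The algebra $\bar\fa$ is basic. If $A_\1\subseteq J(A)$, then so is $\bar A$.
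\item[{\rm (iv)}] The functors $\Mod{A}\to\Mod{\bar A}$ and $\Mod{\fa}\to\Mod{\bar\fa}$ given by $V\mapsto fV$ are equivalences, and for all $i\in I$,
\begin{align*}
fL_A(i)&\cong L_{\bar A}(i), & f\De_A(i)&\cong\De_{\bar A}(i),\\
fL_\fa(i)&\cong L_{\bar\fa}(i), & f\De_\fa(i)&\cong\De_{\bar\fa}(i).
\end{align*}
\end{enumerate}
\end{Theorem}
\begin{proof}
Take the data of \S\ref{SSMin}. By (\ref{EWt}), $e_i'\fa e_i'=\k e_i'+e_i'\fa^{>i}e_i'$. By Lemma~\ref{LRad} and (F2), the quotient of this ring by its radical is $F$. So the ring is local, and $e_i'$ is primitive.

(i), (ii). By orthogonality and axioms (c) and (d), $f$ is strongly adapted, $e_i'\in\bar X'(i)\cap\bar Y'(i)$, and $x'f=x'$, $fy'=y'$ for all $x'\in X'$, $y'\in Y'$. Thus $\bar X',\bar Y'\subseteq\bar A$. The projection $a\mapsto faf$ fixes a basis element $x'y'$ if $x'\in\bar X'$ and $y'\in\bar Y'$, and kills it otherwise. This gives (a) for $\bar A$, with $\bar A^{>i}=fA^{>i}f$. The projection carries (b) for $A$ to (b) for $\bar A$, and (c), (d) are inherited. The same argument applied to $\fa$ gives (ii).

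(iv) Since $x'y'=x'fy'$, we have $AfA=A$, so (F3) applies. The equality $\bar A/\bar A^{>i}=f(A/A^{>i})f$ gives $\De_{\bar A}(i)=fAv_i=f\De_A(i)$. Its quotient $fL_A(i)$ is a simple object of $\Mod{\bar A}$, hence is $L_{\bar A}(i)$. The same argument applies to $\fa$.

(iii) Fix $j\in I$. Let $S=L_\fa(j)$, or let $S=L_A(j)$ and assume $A_\1\subseteq J(A)$. In the second case each basis element $x'y'$ of $A$ either lies in $\fa$, or has an odd factor and so kills $S$. Hence in both cases $S$ is a simple $\fa$-module. By (\ref{EWt}), $\dim_Fe_j'S=1$ and $e_i'S=0$ for $i\not\leq j$. For $i<j$, Lemma~\ref{LRad} gives
$$
e_i'S=e_i'\fa e_j'S\subseteq e_i'\fa^{>i}S=0.
$$
So $\dim_FfS=1$, and (iii) follows from (iv).
\end{proof}

\subsection{Examples}
Primitive idempotents of a general $\k$-algebra need not be local, so Lemma~\ref{LRad} really uses the heredity data. For instance, if $\k=\Z_{(5)}$, then the domain $\k[\sqrt{-1}]$ has two maximal ideals.

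To see the construction at work, fix $c\in\k$. Let $A$ be given by the quiver with vertices $0<1$, arrows $x=e_0xe_1$ and $y=e_1ye_0$, and the relation $yx=ce_1$. It has the heredity data
$$
X(0)=Y(0)=\{e_0\},\qquad X(1)=\{e_1,x\},\qquad Y(1)=\{e_1,y\}.
$$
Suppose first that the grading is trivial and $\fa=A$. If $c\in\m$, nothing changes. If $c$ is a unit, then $e_0'=e_0-c^{-1}xy$, $\la(x)=\mu(y)=*$ and $\bar A\cong\k\times\k$. If instead $x$ and $y$ are odd, then $\fa=\k e_0\oplus\k e_1$ and $f=1$. For a unit $c$ we then have $\dim_FL_{\bar A}(1)=2$, so the hypothesis on $A_\1$ in Theorem~\ref{TMain}(iii) is needed.

\section{Split quasi-hereditary algebras}\label{SSplit}

We now deduce \cite[Proposition 3.5]{KM}, over any local ring, from Lemmas~\ref{LDet} and~\ref{LChange}.

\subsection{Heredity ideals}

\begin{Definition}\label{DSplit}
A graded ideal $J$ of $A$ is an {\em indecomposable split heredity ideal} if $A/J$ is $\k$-projective, $J$ is a projective left $A$-module, $J^2=J$, and the graded $\k$-superalgebra $\End_A(J)$ is Morita equivalent to $\k$. The algebra $A$ is {\em split quasi-hereditary} if it has a chain of graded ideals
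$$
A=J_0\supset J_1\supset\dots\supset J_{\ell+1}=0
$$
in which each $J_i/J_{i+1}$ is an indecomposable split heredity ideal of $A/J_{i+1}$.
\end{Definition}

In \cite{KM,Ro} the ideals are indexed by the upper sets of a poset. As in the proof of \cite[Proposition 3.5]{KM}, we have refined the order to a total one.

Since $\k$ is local, the Morita condition says that $\End_A(J)$ is a matrix algebra $M_n(\k)$, $n\geq1$, with homogeneous matrix units. It has to be read in this graded sense: the real Clifford superalgebra $M_2(\mathbb R)$ with even part $\mathbb C$ has no heredity data, as its only non-zero even idempotent is $1$.

The next lemma is well known, cf.\ \cite[\S4.1]{Ro}. We include a direct proof.

\begin{Lemma}\label{LIdeal}
An indecomposable split heredity ideal $J$ contains a homogeneous idempotent $\eps$ such that $\eps A\eps=\k\eps\cong\k$ and the multiplication map $A\eps\otimes_\k\eps A\to J$ is bijective.
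\end{Lemma}
\begin{proof}
The matrix units give $J=\bigoplus_{r=1}^n\varphi_r(V)$, where $V$ is a graded $A$-module with $\End_A(V)=\k$, and the $\varphi_r$ are injective $A$-homomorphisms, each homogeneous of some degree. For homogeneous $v\in V$, the map $u\mapsto\varphi_r(u)v$ is an $A$-endomorphism of $V$, hence a scalar. The images of these maps span $JV$, which equals $V$ since $J^2=J$. By Nakayama's Lemma one of the scalars is a unit. Rescaling $v$, we get $\varphi_r(u)v=u$ for all $u\in V$.

Put $\eps:=\varphi_r(v)$. Then $\varphi_r(u)\eps=\varphi_r(u)$ for all $u$, so $\eps^2=\eps$ and $A\eps=\varphi_r(V)\cong V$. In particular $\eps A\eps\cong\End_A(V)^\op=\k$. The map $A\eps\otimes_\k\eps M\to M$ is bijective for $M=A\eps$, hence for $M=J$, and $\eps J=\eps A$.
\end{proof}

\begin{Lemma}\label{LLift}
Let $J$ be an indecomposable split heredity ideal of $A$, and $g\in A$ a homogeneous idempotent. If $u\in gAg$ has degree zero and $u^2-u\in J$, then $u$ is congruent modulo $J$ to a homogeneous idempotent of $gAg$.
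\end{Lemma}
\begin{proof}
Take $\eps$ as in Lemma~\ref{LIdeal}, and put $V:=gA\eps$, $W:=\eps Ag$ and $N:=gJg=VW$. By (F1), $V$ has a homogeneous basis, which we use to write endomorphisms as matrices. Let $\rho:gAg\to\End_\k(V)$ be left multiplication. Since $WV\subseteq\k\eps$, we have $\psi\circ\rho(vw)=\rho(\psi(v)w)$ for all $\psi\in\End_\k(V)$, $v\in V$, $w\in W$. So $\rho(N)$ is a left ideal of $\End_\k(V)$.

Put $U:=\rho(u)$. Lemma~\ref{LDet}, applied to $U$ and $1-U$ acting on row vectors, gives a diagonal matrix $D$ with entries in $\{0,1\}$ such that
$$
H:=DU+(1-D)(1-U)
$$
is invertible. Then $P:=H^{-1}DH$ is an idempotent of degree zero, and
$$
U-P=H^{-1}(HU-DU)=H^{-1}(1-2D)(U-U^2)\in\rho(N).
$$
Changing $u$ by a degree zero element of $N$, we may therefore assume that $\rho(u)=P$. Now $n:=u^2-u\in N$ kills $V$, so $n^2\in nVW=0$. It follows that $u+(1-2u)n$ is an idempotent, and it has the required properties.
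\end{proof}

\subsection{Construction of heredity data}

\begin{Proposition}\label{PSplit}
Let $\k$ be local. Every split quasi-hereditary graded $\k$-superalgebra $A$ is based quasi-hereditary, with $I=\{0<1<\dots<\ell\}$ and $A^{\geq i}=J_i$.
\end{Proposition}
\begin{proof}
Put $Q_i:=A/J_{i+1}$, and let $\eps_i\in J_i/J_{i+1}\subseteq Q_i$ be given by Lemma~\ref{LIdeal}. We lift the $\eps_i$ to orthogonal homogeneous idempotents $e_i\in J_i$, by downward induction on $i$. The idempotent $g:=1-\sum_{j>i}e_j$ maps to $1$ in $Q_i$. Applying Lemma~\ref{LLift} to the images of $g$ in $Q_{i+1},\dots,Q_\ell=A$ in turn, we lift $\eps_i$ to a homogeneous idempotent $e_i\in gAg$.

We have $Q_i\eps_i=\k\eps_i\oplus(1-\eps_i)Q_i\eps_i$. Let $X(i)$ consist of $e_i$ together with homogeneous elements of $(1-e_i)Ae_i$ lifting a basis of the second summand. Define $Y(i)$ symmetrically. By Lemma~\ref{LIdeal}, the products $xy$ with $x\in X(i)$ and $y\in Y(i)$ give a basis of $J_i/J_{i+1}$. This proves Definition~\ref{DHD}(a), with $A^{\geq i}=J_i$. Axiom (b) holds because $Q_i\eps_i$ and $\eps_iQ_i$ are one-sided ideals, and (c) holds by construction. So $(I,X,Y)$ is a weak heredity data, and Lemma~\ref{LChange} with $e_i'=e_i$ turns it into a heredity data.
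\end{proof}

\begin{Remark}
Let $A$ be split quasi-hereditary and trivially graded. Apply Proposition~\ref{PSplit}, and then Theorem~\ref{TMain} with $\fa=A$. We find that $A$ is Morita equivalent to a ring whose identity is a sum of orthogonal local idempotents, so $A$ is semiperfect. This recovers \cite[Theorem 3.4.1]{Cr}, without the assumption that $\k$ is Noetherian.
\end{Remark}

\end{document}
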